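\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short proof of multiplicativity for the motive of the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Vial proved that if a smooth projective variety $X$ has a self-dual multiplicative Chow--K\"unneth decomposition for which its Chern classes have grade $0$, then so does its Hilbert cube $X^{[3]}$. We give a short proof, valid in every dimension and over every field. The motive of $X^{[3]}$ is generated by three incidence correspondences and the Chern classes of one bundle of rank $2$. Products of these generators can be computed on the nested Hilbert scheme $X^{[1,2,3]}$, and the projectors are then obtained by a formal argument.
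\end{abstract}

\maketitle

Fix a field $k$ and a smooth projective variety $X$ over $k$, of dimension $d$. A \emph{Chow--K\"unneth decomposition} of $X$ is a collection of orthogonal idempotents $\pi_X^0,\ldots,\pi_X^{2d}\in\CH^d(X\times X)$, with sum the diagonal $\Delta_X$, such that $\pi^i_X$ acts on $\ell$-adic cohomology as the projector onto degree $i$. It is \emph{self-dual} if ${}^t\pi_X^i=\pi_X^{2d-i}$ for every $i$. It is \emph{multiplicative} if the small diagonal $\delta_X$, regarded as a correspondence from $X^2$ to $X$, satisfies
\[
\pi_X^l\circ\delta_X\circ(\pi_X^i\otimes\pi_X^j)=0\qquad\text{for } l\neq i+j .
\]
The elements of $\CH^p(X)_s:=(\pi_X^{2p-s})_*\CH^p(X)$ are said to have \emph{grade} $s$. For a multiplicative decomposition, grades add under intersection. The grading then splits the ring filtration $\mathrm{F}^s=\bigoplus_{t\geq s}\CH^*(X)_t$, which is expected to be that of Bloch and Beilinson. The notion was introduced in \cite{sv}, and a survey can be found in \cite{flv}. Our purpose is to give a new proof of the main theorem of \cite{cube}.

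\begin{thm2}[Shen--Vial]\label{thm main}
Suppose that the smooth projective variety $X$ has a self-dual multiplicative Chow--K\"unneth decomposition such that $c_p(X)\in\CH^p(X)_0$ for all $p$. Then the Hilbert scheme $X^{[3]}$ of subschemes of length $3$ has a self-dual multiplicative Chow--K\"unneth decomposition such that $c_p(X^{[3]})\in\CH^p(X^{[3]})_0$ for all $p$. In particular, the associated filtration of the ring $\CH^*(X^{[3]})$ is split.
\end{thm2}

The only earlier proof that we know is the original one. It resolves $X^3\dashrightarrow X^{[3]}$ by three blow-ups, and carries self-dual multiplicative decompositions through these blow-ups for a whole system of subvarieties. It then descends to $X^{[3]}$ by an excess intersection computation on two contracted divisors. Here no projectors are constructed on any intermediate variety. We write down a split surjection $\gamma$ from a sum of twisted motives of $X$, $X^2$ and $X^3$ onto $\h(X^{[3]})$, and we show that products of components of $\gamma$ push forward to cycles of grade $0$ on powers of $X$. For \emph{any} section $s$ of $\gamma$, the correspondences $\gamma\circ\pi^i\circ s$ then have all the required properties. We use standard intersection theory \cite{fulton}, but no result of \cite{cube}, nor the corresponding theorem for $X^{[2]}$.

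The closest model for this argument is Vial's treatment \cite{vial} of Hilbert schemes of K3 and abelian surfaces (see also \cite{fv}, and \cite{noy} for another approach). He tests multiplicativity against the incidence correspondences of de Cataldo and Migliorini \cite{dcm}. The resulting cycles are controlled by a theorem of Voisin \cite{voisin}, which rests on the recursion through nested Hilbert schemes of Ellingsrud, G\"ottsche and Lehn \cite{egl}. We borrow this plan, as well as the stratification argument of \cite{dcm}. In higher dimension the incidence correspondences no longer suffice to generate the motive. We multiply them by Chern classes, and Proposition \ref{prop criterion} allows us to ignore the relations among the generators so obtained. That nested Hilbert schemes might give another proof of Theorem \ref{thm main} was suggested in the last remark of \cite{cube}, where a descent from $X^{[2,3]}$ is proposed. The Chern classes of $X^{[3]}$ are handled with the Delone--Faddeev description of cubic algebras \cite{ggs,poonen,wood}.
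\medskip

\textbf{Outline.} Section \ref{sec formal} contains the formal criterion. In Section \ref{sec nested} we describe $X^{[1,2,3]}$ and the tangent bundle of $X^{[3]}$. In Section \ref{sec proof} we construct the generators and verify the criterion.
\medskip

\textbf{Conventions.} Chow groups have coefficients in $\Q$, so that push-forward along a proper surjective morphism is surjective. Motives are normalized by $\mathrm{Hom}(\h(V)(a),\h(W)(b))=\CH^{\dim V+b-a}(V\times W)$. Products carry the decomposition $\pi^l_{V\times W}=\sum_{i+j=l}\pi_V^i\otimes\pi_W^j$. We write $\PP(\mathscr F)=\operatorname{Proj}\Sym\mathscr F$. Pull-backs along projections are often omitted, and $\mathrm{id}\times g$ is abbreviated to $g$.

If $g:W\to V$ is a morphism with $V$ smooth and $W$ possibly singular, a class $\beta\in\CH^*(V)$ defines an operator $g^*\beta\cap-$ on $\CH_*(W)$. These operators commute with one another, with Chern classes and with flat pull-back, and they obey the projection formula. If $\beta$ is supported on $V'\subset V$, then $g^*\beta\cap[W]$ is supported on $g^{-1}(V')$. See \cite[\S 8.1 and Chapter 17]{fulton}.

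We take $X$ geometrically connected and $d\geq1$. Remark \ref{rmk connected} explains why this is harmless.

\section{A criterion for multiplicative Chow--K\"unneth decompositions}\label{sec formal}

\subsection{Cycles of grade $0$}
The two lemmas below are well known \cite{sv,cube}.

\begin{lem}\label{lem grade}
Let $V$ and $W$ be smooth projective varieties with self-dual Chow--K\"unneth decompositions. A correspondence $\Gamma\in\CH^{\dim V+r}(V\times W)$ has grade $0$ if and only if $\pi_W^{i+2r}\circ\Gamma=\Gamma\circ\pi_V^i$ for all $i$. In that case $\Gamma_*$ preserves grade $0$. The decomposition of $V$ is multiplicative if and only if $\delta_V$ has grade $0$.
\end{lem}

\begin{proof}
Self-duality gives $(\pi_V^{2\dim V-i}\otimes\pi_W^j)_*\Gamma=\pi_W^j\circ\Gamma\circ\pi_V^i$. Hence both conditions on $\Gamma$ say that this cycle vanishes for $j\neq i+2r$. The other two assertions follow at once.
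\end{proof}

\begin{lem}\label{lem ring}
Let $X$ be as in Theorem \ref{thm main}. The groups $\CH^*(X^n)_0$ are subrings that contain the diagonals and the Chern classes of the factors. They are stable under pull-back and push-forward along projections.
\end{lem}

\begin{proof}
The classes $\Delta_X$ and $\delta_X$ have grade $0$ by Lemma \ref{lem grade}, and so does $[X]$ because $\CH^0$ injects into cohomology. Grade $0$ is preserved by exterior products and by permutations of factors. It follows that $\delta_{X^n}$, the graphs of the projections and their transposes have grade $0$. Now apply Lemma \ref{lem grade} to these correspondences.
\end{proof}

\subsection{The criterion}
For correspondences $\gamma_i\in\CH^*(V_i\times Y)$, we set
\[
\langle\gamma_1,\ldots,\gamma_m\rangle:=\pr_*(\gamma_1\cdots\gamma_m)\in\CH^*(V_1\times\cdots\times V_m),
\]
where the product is taken on $V_1\times\cdots\times V_m\times Y$ and $\pr$ forgets $Y$.

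\begin{prop}\label{prop criterion}
Let $Y$ be a smooth projective variety. Consider finitely many smooth projective varieties $V_a$ with self-dual Chow--K\"unneth decompositions, and correspondences $\gamma_a\in\CH^{\dim V_a+r_a}(V_a\times Y)$ with $r_a\geq0$. Assume that
\begin{enumerate}[(i)]
\item $\Delta_Y=\sum_a\gamma_a\circ s_a$ for some $s_a\in\CH^*(Y\times V_a)$;
\item all the cycles $\langle\gamma_a,\gamma_b\rangle$ and $\langle\gamma_a,\gamma_b,\gamma_c\rangle$ have grade $0$.
\end{enumerate}
Then $Y$ has a self-dual multiplicative Chow--K\"unneth decomposition, for which $\beta\in\CH^p(Y)$ has grade $0$ if and only if all the cycles $({}^t\gamma_a)_*\beta$ do.
\end{prop}

\begin{proof}
Put $e=\dim Y$ and
\[
M=\bigoplus_a\h(V_a)(-r_a),\qquad M'=\bigoplus_a\h(V_a)(\dim V_a+r_a-e).
\]
We grade these motives by taking $\pi_V^{i+2n}$ as the $i$-th projector of $\h(V)(n)$. Then ${}^t\pi^i_{M'}=\pi_M^{2e-i}$, and $\pi^i_M=0$ for $i<0$. By (i), the morphism $\gamma=(\gamma_a):M\to\h(Y)$ has a section $s$, so that ${}^t\gamma:\h(Y)\to M'$ has the left inverse ${}^ts$. Define
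\[
\pi_Y^i:=\gamma\circ\pi_M^i\circ s .
\]
These correspondences add up to $\Delta_Y$. They lift the K\"unneth projectors, since morphisms of motives preserve cohomological degree.

The entries of ${}^t\gamma\circ\gamma$ are the cycles $\langle\gamma_a,\gamma_b\rangle$. By (ii) and Lemma \ref{lem grade}, we have ${}^t\gamma\circ\gamma\circ\pi^i_M=\pi^i_{M'}\circ{}^t\gamma\circ\gamma$. Composing with $s$ gives
\begin{equation}\label{eq intertwine}
{}^t\gamma\circ\pi_Y^i=\pi^i_{M'}\circ{}^t\gamma .
\end{equation}
As ${}^t\gamma$ has a left inverse, the $\pi^i_Y$ are orthogonal idempotents. Moreover \eqref{eq intertwine} gives $\pi^i_Y={}^ts\circ\pi^i_{M'}\circ{}^t\gamma$, whose transpose is $\pi_Y^{2e-i}$. Since $\pi^i_Y$ vanishes for $i<0$, it also vanishes for $i>2e$. Thus $\{\pi_Y^i\}$ is a self-dual Chow--K\"unneth decomposition.

The morphism $({}^t\gamma)^{\otimes m}$ is injective on Chow groups, and by \eqref{eq intertwine} it commutes with the product projectors. A cycle on $Y^m$ therefore has grade $0$ if and only if its images under all the ${}^t\gamma_{a_1}\otimes\cdots\otimes{}^t\gamma_{a_m}$ do. For $m=1$ this is the last assertion. For $m=3$, the images of $\delta_Y$ are the cycles $\langle\gamma_a,\gamma_b,\gamma_c\rangle$. So $\delta_Y$ has grade $0$, and the decomposition is multiplicative.
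\end{proof}

\section{The geometry of $X^{[1,2,3]}$ and $X^{[3]}$}\label{sec nested}

In this section $X$ is any smooth projective variety, and $H:=X^{[3]}$. For a vector bundle $\mathscr V$ on $X$, let $\mathscr V^{[3]}$ be the tautological bundle on $H$, with fibre $\mathrm H^0(\xi,\mathscr V|_\xi)$ at $\xi$. The bundle
\[
\sE:=\calO_X^{[3]}/\calO_H
\]
has rank $2$.

\subsection{Adding one point at a time}\label{sec adding}
We recall a standard construction (\emph{cf.}~\cite{egl}). Let $Z\subset S\times X$ be a flat family of subschemes of length $n$, with ideal $\sI$, and let $t:T\to S$ be a morphism. If $Z'\supset Z_T$ is a flat family of length $n+1$, then the kernel of $\calO_{Z'}\to\calO_{Z_T}$ is a line bundle on $T$, on which $\calO_X$ acts through a morphism $x:T\to X$. This line bundle is a quotient of $(t,x)^*\sI$, and conversely every invertible quotient of $(t,x)^*\sI$ defines such a family $Z'$. These families are therefore parametrized by $\PP(\sI)\to S\times X$, and the universal kernel is $\calO(1)$. If $Z$ is regularly embedded, then $\PP(\sI)$ is the blow-up along $Z$, and $\calO(1)$ is the ideal of the exceptional divisor.

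Starting from the diagonal, we find that $B:=X^{[1,2]}$ is the blow-up $(x_1,x_2):B\to X^2$ along $\Delta_X$. Let $\sL_1$ be its bundle $\calO(1)$, and let $Z\subset B\times X$ now denote the universal subscheme of length $2$. It is flat over $B$ with reduced generic fibre, so it is the reduced union of the graphs of $x_1$ and $x_2$.

\begin{lem}\label{lem normal}
The embedding $Z\subset B\times X$ is regular, and its normal bundle has class $\sN=\sT_X-\sL_1^{-1}+\sL_1^{-2}$ in $K^0(Z)$.
\end{lem}

\begin{proof}
Write $Z=\operatorname{Spec}_B\sA$, so that $\sA/\calO_B\cong\sL_1$. Then $Z$ is a divisor in the $\PP^1$-bundle $\PP(\sA)$, and $\calO(1)|_Z$ is trivial. The equation of this divisor is the kernel of $\Sym^2\sA\to\sA$, which maps isomorphically to $\Sym^2(\sA/\calO_B)$. Hence its normal bundle is $\sL_1^{-2}$, while $\sT_{\PP(\sA)/B}|_Z\cong(\det\sA)^{-1}\cong\sL_1^{-1}$. Thus $Z\to B$ is a local complete intersection morphism with virtual tangent bundle $\sL_1^{-1}-\sL_1^{-2}$. Neither the regularity of the embedding nor the virtual tangent bundle depends on the smooth $B$-scheme in which $Z$ is embedded \cite[B.7.6]{fulton}.
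\end{proof}

It follows that the scheme $F:=X^{[1,2,3]}$ of flags $x_1\in\eta\subset\xi$ is the blow-up of $B\times X$ along $Z$. It is integral of dimension $3d$, and its singularities will play no role. Let $\sL_2$ be its bundle $\calO(1)$, and put $\lambda_i=c_1(\sL_i)$. We have morphisms
\[
\sigma=(x_1,x_2,x_3):F\xrightarrow{\ \rho_2\ }B\times X\xrightarrow{\ \rho_1\ }X^3
\qquad\text{and}\qquad f:F\longrightarrow H,
\]
where $f$ sends a flag to $\xi$. The cycle underlying $\xi$ is $x_1+x_2+x_3$. The morphism $f$ is surjective, because $\calO_\xi$ has a composition series, and it is generically finite of degree $6$. The exchange of $x_1$ and $x_2$ preserves both centres, so it lifts to an involution $\iota$ of $F$. We have $f\circ\iota=f$, since this holds over the reduced subschemes.

The algebra $f^*\calO_X^{[3]}$ is filtered by the ideals $\sI_1\supset\sI_2$ of $x_1$ and $\eta$. The successive quotients are $\calO_F$, $\sL_1$ and $\sL_2$, on which $\calO_X$ acts through $x_1$, $x_2$ and $x_3$. Hence, in $K^0(F)$,
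\begin{equation}\label{eq filtration}
f^*\sE=\sL_1+\sL_2,\qquad f^*\sT_X^{[3]}=x_1^*\sT_X+x_2^*\sT_X\otimes\sL_1+x_3^*\sT_X\otimes\sL_2 .
\end{equation}

Let $P\subset F$ be the reduced locus $x_1=x_2=x_3$. It is the tower of projective bundles
\[
P=\PP(\sN^\vee|_{\PP(\Omega_X)})\longrightarrow\PP(\Omega_X)\longrightarrow X,
\]
whose bundles $\calO(1)$ are $\sL_2$ and $\sL_1$. In particular, $P$ is smooth and irreducible of dimension $3d-2$. Away from the small diagonal, $\sigma$ is the blow-up of the three big diagonals, which are disjoint there. Let $D_{12},D_{13},D_{23}\subset F$ be the closures of its exceptional divisors. The effective Cartier divisors on $F$ coming from $\rho_1$ and $\rho_2$ have supports $\{x_1=x_2\}$ and $\{x_3=x_1\}\cup\{x_3=x_2\}$. These meet exactly in $P$, which has codimension $2$. Therefore the supports are $D_{12}$ and $D_{13}\cup D_{23}$, and
\begin{equation}\label{eq divisors}
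\lambda_1\cap[F]=-[D_{12}],\qquad\lambda_2\cap[F]=-[D_{13}]-[D_{23}],\qquad\lambda_1\lambda_2\cap[F]=\mu[P]\quad\text{with }\mu>0 .
\end{equation}

\begin{lem}\label{lem push}
Each cycle $\sigma_*(\lambda_1^a\lambda_2^b\cap[F])$ is a polynomial in the diagonals $\Delta_{ij}\subset X^3$ and the Chern classes of the factors.
\end{lem}

\begin{proof}
Let $\rho:\tilde W\to W$ be the blow-up of a variety along a regularly embedded subscheme $C$, and let $\lambda=c_1(\calO(1))$. The formula for the Segre class \cite[Proposition 4.1 and Corollary 4.2.2]{fulton} reads $\sum_{b\geq0}\rho_*(\lambda^b\cap[\tilde W])=[W]-c(\sN_{C/W})^{-1}\cap[C]$. By Lemma \ref{lem normal} and the equality $[Z]=\rho_1^*(\Delta_{13}+\Delta_{23})$, we obtain
\[
\sum_{b\geq0}\rho_{2*}(\lambda_2^b\cap[F])=1-\frac{(1-\lambda_1)\,\rho_1^*(\Delta_{13}+\Delta_{23})}{(1-2\lambda_1)\,x_3^*c(X)},
\qquad
\sum_{a\geq0}\rho_{1*}\lambda_1^a=1-\frac{\Delta_{12}}{x_1^*c(X)} .
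\]
Take homogeneous components and use the projection formula.
\end{proof}

\subsection{The tangent bundle of $X^{[3]}$}

\begin{lem}\label{lem tangent}
The scheme $H$ is smooth, and in $K^0(H)$ we have
\[
\sT_H=\sT_X^{[3]}+\Sym^3(\sE^\vee)\otimes\det\sE-\sE^\vee\otimes\sE .
\]
\end{lem}

\begin{proof}
We first recall the Delone--Faddeev parametrization; see \cite[\S4]{ggs}, \cite{poonen} and \cite[\S2]{wood}. Let $A$ be a commutative algebra, locally free of rank $3$ over a ring $R$. A basis of $A/R$ lifts uniquely to elements $\omega,\theta\in A$ with $\omega\theta\in R$. Associativity says precisely that the multiplication table has the form
\[
\omega\theta=-t_0t_3,\qquad\omega^2=-t_0t_2+t_1\omega-t_0\theta,\qquad\theta^2=-t_1t_3+t_3\omega-t_2\theta ,
\]
with arbitrary $t_i\in R$. So $\mathbb A^4$ is a fine moduli space for such algebras together with a basis of $A/R$. For $v=y\omega+z\theta$, we have
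\[
v^2\wedge v=(t_0y^3+t_1y^2z+t_2yz^2+t_3z^3)\,\omega\wedge\theta\quad\text{in }\det(A/R).
\]
Hence change of basis makes $\mathbb A^4$ the representation $\Sym^3(U^\vee)\otimes\det U$ of $\mathrm{GL}_2=\mathrm{GL}(U)$.

Let $H'\to H$ be the $\mathrm{GL}_2$-torsor of bases of $\sE$. An $R$-point of $H'$ is an $R$-point $A$ of $\mathbb A^4$ together with a closed embedding $\operatorname{Spec}A\hookrightarrow X_R$ over $R$. Since $X$ is smooth, such an embedding extends over any square-zero deformation of $(R,A)$, and it remains an embedding by Nakayama's lemma. For fixed $A$, its first-order deformations are the sections of $\sT_X$ over $\operatorname{Spec}A$. Thus the equivariant morphism $H'\to\mathbb A^4$ is smooth, with relative tangent bundle $\sT_X^{[3]}$. It follows that $H$ is smooth, and that there are equivariant exact sequences on $H'$
\[
0\to\sT_X^{[3]}\to\sT_{H'}\to\Sym^3(\sE^\vee)\otimes\det\sE\to0,\qquad
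0\to\sE^\vee\otimes\sE\to\sT_{H'}\to\sT_H\to0 .
\]
They descend to $H$ and give the formula.
\end{proof}

\section{The decomposition of the motive of $X^{[3]}$}\label{sec proof}

\subsection{Generators}
For $r=1,2,3$, define a subvariety $F_r\subseteq F$ of dimension $3d-3+r$ and a morphism $\sigma_r:F_r\to X^r$ by
\[
(F_1,\sigma_1)=(P,x_1),\qquad(F_2,\sigma_2)=(D_{12},(x_1,x_3)),\qquad(F_3,\sigma_3)=(F,\sigma).
\]
The incidence correspondences are
\[
\Gamma_r:=(\sigma_r,f)_*[F_r]\in\CH^{rd+3-r}(X^r\times H).
\]
From now on, $c_1$ and $c_2$ stand for the Chern classes of $\sE$.

\begin{prop}\label{prop generation}
For every smooth projective variety $S$, the group $\CH^*(S\times H)$ is spanned by the cycles $(c_1^ac_2^b\,\Gamma_r)\circ\alpha$, where $a,b\geq0$, $1\leq r\leq3$ and $\alpha\in\CH^*(S\times X^r)$.
\end{prop}

\begin{proof}
Let $A_r\subseteq\CH_*(S\times F_r)$ be the span of the cycles $f^*(c_1^ac_2^b)\,\sigma_r^*\alpha\cap[S\times F_r]$. By the projection formula, the claim is that $\CH^*(S\times H)=\sum_rf_*A_r$. The closed set $H_r:=f(F_r)$ consists of the subschemes supported on at most $r$ geometric points. We show by induction on $r$ that every cycle supported on $S\times H_r$ lies in $\sum_{i\leq r}f_*A_i$.

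Let $r=1$. By the projective bundle formula, $\CH^*(S\times P)$ is generated by $\lambda_1$ and $\lambda_2$ as an algebra over $\CH^*(S\times X)$. By \eqref{eq filtration}, $f^*c_1=\lambda_1+\lambda_2$ and $f^*c_2=\lambda_1\lambda_2$. As a module over the symmetric polynomials, $\Q[\lambda_1,\lambda_2]$ is generated by $1$ and $\lambda_2-2\lambda_1$. Hence
\[
\CH^*(S\times P)=A_1+(\lambda_2-2\lambda_1)A_1 ,
\]
and it suffices to show that $f_*$ kills the second summand. Over $P$, the ideal $\sI_1$ annihilates both $\sI_1/\sI_2=\sL_1$ and $\sI_2=\sL_2$, so multiplication induces a map $\sL_1^{2}\to\sL_2$. This map vanishes exactly at the flags for which the maximal ideal $\mathfrak m\subset\calO_\xi$ has square zero. It is non-zero when $\calO_\xi\cong\bar k[t]/(t^3)$. Its zero scheme is therefore a divisor $N\subset P$ of class $\lambda_2-2\lambda_1$, empty if $d=1$. If $\mathfrak m^2=0$, every line in $\mathfrak m$ is an ideal, so that $\xi$ carries a $\PP^1$ of flags. Thus all the non-empty fibres of $(\sigma_1,f)|_N$ are curves, and $(\sigma_1,f)_*[N]=0$. The projection formula gives $f_*((\lambda_2-2\lambda_1)A_1)=0$.

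Let $r=2$ or $3$, and put $F_r^\circ=F_r\setminus f^{-1}(H_{r-1})$. The morphism $F_r^\circ\to H_r\setminus H_{r-1}$ is proper and surjective. By the localization sequence and induction, it suffices to show that $A_r$ restricts onto $\CH_*(S\times F_r^\circ)$. For $r=3$ this holds because $\sigma$ identifies $F_3^\circ$ with an open subset of $X^3$. For $r=2$, the morphism $\sigma_2$ makes $F_2^\circ$ a projective bundle over $X^2\setminus\Delta_X$, with $\calO(1)=\sL_1$. As $\sL_2$ is trivial on $F_2^\circ$, we have $f^*c_1=\lambda_1$ there, and the projective bundle formula applies.
\end{proof}

\subsection{Products of generators}
Assume now that $X$ satisfies the hypotheses of Theorem \ref{thm main}.

\begin{defn}
A cycle $\gamma\in\CH^*(X^n\times H)$, with $n\geq0$, is \emph{good} if
\[
f^*\gamma\cap[X^n\times F]=\sum_{a,b}\lambda_1^a\lambda_2^b\,\sigma^*\alpha_{ab}\cap[X^n\times F]
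\]
for finitely many $\alpha_{ab}\in\CH^*(X^n\times X^3)_0$.
\end{defn}

\begin{lem}\label{lem good}
Good cycles form subrings, which are stable under pull-back along projections $X^m\to X^n$. If $\gamma\in\CH^*(X^n\times H)$ is good, then its push-forward to $X^n$ has grade $0$.
\end{lem}

\begin{proof}
Suppose that $f^*\gamma$ and $f^*\gamma'$ agree on the fundamental class with operators $Q$ and $Q'$ of the above form. Since all these operators commute, $f^*(\gamma\gamma')$ agrees on it with $QQ'$. The first assertion now follows from Lemma \ref{lem ring}. For the second, let $\pr$ denote any of the projections to $X^n$. Since $f_*[F]=6[H]$, we have
\[
6\,\pr_*\gamma=\pr_*\big(f^*\gamma\cap[X^n\times F]\big)=\sum_{a,b}\pr_*\big(\alpha_{ab}\cdot\sigma_*(\lambda_1^a\lambda_2^b\cap[F])\big).
\]
This has grade $0$ by Lemmas \ref{lem push} and \ref{lem ring}.
\end{proof}

\begin{lem}\label{lem generators good}
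The cycles $c_1$, $c_2$, $c_p(H)$ and $\Gamma_r$ are good.
\end{lem}

\begin{proof}
The Chern classes of $\sE$ and $\sT_X^{[3]}$ are good by \eqref{eq filtration}. By Lemma \ref{lem tangent}, those of $H$ are polynomials in them.

Let $u_1,\ldots,u_r$ be the coordinates of $X^r$, and write $[u_i=x_j]$ for the pull-back under $\sigma$ of the corresponding diagonal of $X^r\times X^3$. For a subvariety $W\subseteq F$, the graph of $(x_{j_1},\ldots,x_{j_r})|_W$ has class $\prod_i[u_i=x_{j_i}]\cap[X^r\times W]$.

The cycle $f^*\Gamma_r\cap[X^r\times F]$ has dimension $3d-3+r$. It is supported on the locus $\Sigma_r$ where the zero-cycle $x_1+x_2+x_3$ equals $3u_1$, $2u_1+u_2$ or $u_1+u_2+u_3$, for $r=1$, $2$ or $3$ respectively. We list the components of $\Sigma_r$ below. They all have dimension $3d-3+r$, so our cycle is a linear combination of their classes. We compute these classes using \eqref{eq divisors}, and omit $\cap\,[X^r\times F]$ from the notation.

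The locus $\Sigma_1$ is the graph of $x_1|_P$. Its class is $\mu^{-1}\lambda_1\lambda_2[u_1=x_1]$, so $\Gamma_1$ is good.

The locus $\Sigma_3$ is the union of the graphs of the six permutations of $(x_1,x_2,x_3)$. Their classes are $\prod_i[u_i=x_{\tau(i)}]$ for $\tau\in\mathfrak S_3$, so $\Gamma_3$ is good.

The locus $\Sigma_2$ is the union of the three graphs $G_{ij}$ of $(x_i,x_l)|_{D_{ij}}$, where $\{i,j,l\}=\{1,2,3\}$. The involution $\iota$ fixes our cycle and $G_{12}$, and it exchanges $G_{13}$ and $G_{23}$. After averaging under $\iota$, our cycle is a linear combination of
\begin{align*}
[G_{12}]&=-\lambda_1\,[u_1=x_1]\,[u_2=x_3],\\
[G_{13}]+[G_{23}]&=-\lambda_2\,[u_1=x_3]\,\big([u_2=x_1]+[u_2=x_2]-[u_2=x_3]\big).
\end{align*}
The second formula holds because the last factor reduces to $[u_2=x_2]$ over $D_{13}$ and to $[u_2=x_1]$ over $D_{23}$. So $\Gamma_2$ is good.
\end{proof}

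\subsection{Proof of Theorem \ref{thm main}}
We apply Proposition \ref{prop criterion} to $Y=H$ and to the correspondences
\[
c_1^ac_2^b\,\Gamma_r\in\CH^{rd+(3-r+a+2b)}(X^r\times H),\qquad1\leq r\leq3,\quad a+2b\leq3d .
\]
The shifts $3-r+a+2b$ are non-negative. Condition (i) is Proposition \ref{prop generation} for $S=H$. By Lemmas \ref{lem good} and \ref{lem generators good}, any product of pull-backs of these correspondences is good, and so its push-forward along $H$ has grade $0$. This is condition (ii). Hence $H$ has a self-dual multiplicative Chow--K\"unneth decomposition. If $\gamma$ is one of the above correspondences, then $\gamma\cdot c_p(H)$ is good as well, so that $({}^t\gamma)_*c_p(H)=\pr_*(\gamma\cdot c_p(H))$ has grade $0$. The last assertion of Proposition \ref{prop criterion} gives $c_p(H)\in\CH^p(H)_0$. \qed

\begin{rmk}\label{rmk connected}
If $d=0$ the theorem is trivial. If $X$ is not geometrically connected, then $F$, $D_{ij}$ and $P$ have one component over each component of $X^3$, $X^2$ and $X$ respectively. The rational coefficients in the proof of Lemma \ref{lem generators good} are then replaced by elements of $\CH^0(X^r)$. These have grade $0$, since $\CH^0$ injects into cohomology, and the rest of the argument is unchanged.
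\end{rmk}

\end{document}
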